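\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{nota}{Notation}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Non-normal reductive monoids over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the seminormal reductive monoids over an arbitrary base
scheme, by means of cones whose faces carry a lattice and two functions
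on the roots. Over a base, a reductive monoid need not be affine: it is
affine exactly when the dimension of its kernel is locally constant.
We then show that all affine reductive monoids with a given unit group
are parametrized by a disjoint union of projective schemes. In positive
characteristic its dimension is unbounded, unless the group is a torus
or is semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group and $S$ a scheme. By a
{\em reductive monoid over $S$ with unit group $G$} we mean a monoid
scheme $M$, flat and of finite presentation over $S$, whose geometric
fibres are integral and separated, together with an identification of
its functor of units with $G_S$. Isomorphisms are required to be the
identity on $G_S$. We call $M$ {\em normal} or {\em seminormal} if its
geometric fibres are. Recall that a domain $A$ is seminormal if it
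contains every element $f$ of its fraction field with $f^2,f^3\in A$.

Over an algebraically closed field, Rittatore proved that reductive
monoids are affine, and classified the normal ones by polyhedral cones
(\cite[Thms.~2 and 4]{Ri}; see \cite{Re} and \cite{Vi} for the
classifications of Renner and Vinberg). Chi and Jacques have recently
shown that the same cones classify the {\em affine normal} reductive
monoids over any connected base (\cite{CJ}, where an extension by Chi
to non-split groups is also announced). In characteristic zero, Vinberg
described the non-normal monoids by sets of dominant weights which are
closed under decomposition of tensor products. This description rests
on complete reducibility.

In this paper we assume neither that $M$ is normal nor that it is affine.

We first classify the seminormal reductive monoids over an algebraically
closed field of any characteristic (Theorem~\ref{teo:field}). They
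correspond to explicit combinatorial objects, which we call {\em data}
(Definition~\ref{def:datum}). For tori this is the known description of
seminormal affine semigroups (\cite{RR}). For other groups new
invariants appear in characteristic $p$, and the highest weights no
longer determine the monoid.

Over an arbitrary base, we prove that a reductive monoid is separated,
and that it is affine if and only if the dimension of the kernels of its
fibres is locally constant (Theorem~\ref{teo:affine}). Our main result,
Theorem~\ref{teo:main}, classifies all seminormal reductive monoids over
$S$, affine or not, by semicontinuous functions from $S$ to the set of data.

One would like to remove seminormality as well. No discrete
classification is then possible: in characteristic $p$, every $G$ which
is neither a torus nor semisimple is the unit group of families of
monoids of arbitrarily large dimension (Theorem~\ref{teo:families}). We
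show instead that all affine reductive monoids have a fine moduli scheme,
whose connected components are projective over $\Z$
(Theorem~\ref{teo:moduli}).

The proofs rest on the study of the left and right stabilizers of the
idempotents, regarded as group {\em schemes}. They determine the
seminormalization, and they may be prescribed freely, subject to the
obvious compatibilities. They cannot vary in an affine family, because
for an idempotent $e$ the scheme $Me$ is a retract of $M$, and so is flat.

The description of non-reduced subgroups by functions on the roots comes
from the theory of parabolic subgroup schemes (\cite{We}, \cite{HL},
\cite{Ma}; see also \cite{MT}). Stabilizers of idempotents are central to
Brion's local structure theory \cite{Br}. Our models over $\Z$ rely on
Donkin's truncations of the coordinate ring of $G$ (\cite{Do}), and the
moduli scheme is built by the method of \cite{HS} and \cite{AB}.

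\section{Idempotents and their stabilizers}

\begin{nota}
We regard $G$ as a group scheme over $\Z$, with split maximal torus $T$,
character lattice $X$, roots $\Phi$ and Weyl group $W$. Let $\tau$ be the
anti-involution of $G$ which is the identity on $T$ and exchanges the root
subgroups $U_\alpha$ and $U_{-\alpha}$. We fix Chevalley
parametrizations $u_\alpha$. For $\beta\ne\pm\alpha$, and a fixed order
of the factors, we have
\begin{gather}
[u_\alpha(x),u_\beta(y)]=\prod_{i,j>0}
u_{i\alpha+j\beta}(c^{\alpha\beta}_{ij}x^iy^j),
\qquad c^{\alpha\beta}_{ij}\in\Z,\label{eq:comm}\\
u_\alpha(x)u_{-\alpha}(y)u_\alpha(-x)=
u_{-\alpha}\Big(y-\frac{xy^2}{1+xy}\Big)\,\alpha^\vee(1+xy)\,
u_\alpha\Big(\frac{-x^2y}{1+xy}\Big),\label{eq:opp}\\
[t,u_\alpha(x)]=u_\alpha((\alpha(t)-1)x),\qquad t\in T.\label{eq:tor}
\end{gather}
For a subgroup $\Lambda\subset X$, let $T_\Lambda\subset T$ be the
intersection of the kernels of its elements. We set
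$U_\alpha[q]=\{u_\alpha(x):x^q=0\}$ and $U_\alpha[\infty]=U_\alpha$.
Subgroups, stabilizers and intersections are scheme-theoretic.

In this section and the next one we work, unless otherwise stated, over
an algebraically closed field $k$ of characteristic exponent $p$. Thus
$p=1$ in characteristic zero.
\end{nota}

\begin{lem}\label{lem:formal}
Let $K\subset G$ be a closed subgroup normalized by $T$. Write
$K\cap T=T_\Lambda$ and $K\cap U_\alpha=U_\alpha[q(\alpha)]$, where
$q(\alpha)$ is a power of $p$ or $\infty$. For any order of the factors,
the product map $T_\Lambda\times\prod_\alpha U_\alpha[q(\alpha)]\to K$
is an isomorphism on the formal completions at $1$. The non-zero weights
of $T$ in the tangent space of $G/K$ at its base point are the
$q(\alpha)\alpha$ with $q(\alpha)<\infty$, each with multiplicity one.
\end{lem}

\begin{proof}
The product map $T\times\prod U_\alpha\to G$ is \'etale at $1$, and
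equivariant for conjugation by $T$. In the coordinate ring of its source,
let $\mathfrak m$ be the ideal of $1$, let $I$ be the ideal of the
preimage of $K$, and let $J\supset I$ be that of
$T_\Lambda\times\prod U_\alpha[q(\alpha)]$. Restriction to the factors
identifies $J/\mathfrak mJ$ with the direct sum of the analogous spaces
for $T_\Lambda\subset T$ and for $U_\alpha[q(\alpha)]\subset U_\alpha$.
The non-zero summands have the pairwise distinct weights $0$ and
$-q(\alpha)\alpha$. The $T$-stable ideal $I$ maps onto each of them,
hence onto their sum. So $I=J$ near $1$, by Nakayama's lemma. Finally,
$G\to G/K$ is flat, so the cotangent space of $G/K$ is $I/\mathfrak mI$.
\end{proof}

By a {\em cone} we mean a $W$-stable polyhedral convex cone
$C\subset X_\Q$ which spans $X_\Q$. Its smallest face $F_0$ is a linear
subspace. For a face $F$, let $F^\circ$ be its relative interior, $W_F$
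its stabilizer in $W$, and $\Phi_F$ the set of roots in its linear span
$\Q F$. Choose a $W_F$-invariant cocharacter $\lambda_F$ of $T$ which is
non-negative on $C$ and vanishes on $C$ exactly along $F$. Note that
$\lambda_{F_0}$ is central.

Let $L_F$ be the centralizer of $\lambda_F$. Let $U_F$ (resp.\ $U_F^-$)
be generated by the $U_\alpha$ with $\la\alpha,\lambda_F\ra<0$ (resp.\
$>0$), and put $P_F=L_FU_F$. A root $\alpha$ belongs to $L_F$ if and only
if $s_\alpha F=F$. Moreover
$0\le\la s_\alpha\chi,\lambda_F\ra=
-\la\chi,\alpha^\vee\ra\la\alpha,\lambda_F\ra$ for $\chi\in F$. Therefore:
\begin{itemize}
\item if $\alpha$ is a root of $U_F$, then $\alpha^\vee>0$ on $F^\circ$;
\item the root system of $L_F$ is the orthogonal union of $\Phi_F$, whose
coroots take both signs on $F$, and of the roots whose coroots vanish on $F$.
\end{itemize}

\begin{defi}
Let $\Lambda$ be a subgroup of finite index of $X\cap\Q F$, and let
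$q:\Phi\to\{1,p,p^2,\dots\}\cup\{\infty\}$. The pair $(\Lambda,q)$ is
{\em adapted to $F$} if the following conditions hold.
\begin{itemize}
\item[(A1)] If $\alpha^\vee\ge0$ on $F$, then $q(\alpha)=\infty$.
Otherwise $q(\alpha)$ is finite, and divides $\la\chi,\alpha^\vee\ra$ for
all $\chi\in\Lambda$.
\item[(A2)] If $\alpha\in\Phi_F$, then $q(\alpha)=q(-\alpha)$ and
$q(\alpha)\alpha\in\Lambda$.
\item[(A3)] Let $\gamma=i\alpha+j\beta$ occur in \eqref{eq:comm}, with
$c^{\alpha\beta}_{ij}\ne0$ in $k$. Then $jq(\gamma)\ge q(\beta)$, or else
$\alpha\notin\Phi_F$ and $iq(\gamma)\ge q(\alpha)$.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:A3}
If $p\ge5$, or if $\Phi$ is simply laced, (A3) just says that
$q(\gamma)\ge\min(q(\alpha),q(\beta))$, and that $q(\gamma)\ge q(\beta)$
when $\alpha\in\Phi_F$.

If $q$ takes only the values $1$ and $\infty$, then (A3) follows from (A1)
in every characteristic. Indeed, the only case to check is that where
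$q(\beta)=\infty$ and $\alpha$ is a root of $P_F$. Then either $\gamma$
is a root of $U_F$, or $\alpha,\beta,\gamma$ lie in the same irreducible
component of the root system of $L_F$. In both cases $q(\gamma)=\infty$.
\end{rem}

\begin{prop}\label{prop:subgroups}
Consider the closed subgroups $K\subset G$ normalized by $L_F$, such that
$K\cap T=T_\Lambda$ with $\Q\Lambda=\Q F$, and such that
$U_\alpha\subset K$ exactly when $\alpha^\vee\ge0$ on $F$. The map
$K\mapsto(\Lambda,q)$ of Lemma~\ref{lem:formal} is a bijection from these
subgroups onto the pairs adapted to $F$. Moreover:

{\em i)} $(KL_F)_{\rm red}=P_F$, and $K=(K\cap U_F^-)(K\cap L_F)U_F$.

{\em ii)} $K$ (resp.\ $K\cap L_F$) is generated by $T_\Lambda$ and the
$U_\alpha[q(\alpha)]$, where $\alpha$ runs over the roots of $G$ (resp.\
of $L_F$).
\end{prop}

\begin{proof}
Put $L=L_F$. By Lemma~\ref{lem:formal},
$\dim K=\dim(K\cap L)+\dim U_F$. So $(KL)_{\rm red}$ is a parabolic
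subgroup containing $P_F$ and of the same dimension, hence equal to it.
In particular $K$ lies in the open cell $U_F^-LU_F$. If $u^-lu$ is a point
of $K$, so is $u^-l$, and so is
$l=\lim_{t\to0}\lambda_F(t)u^-l\lambda_F(t)^{-1}$. This proves i).

The subgroup $K\cap L$ is normal in $L$. Its component group is central
in the quotient of $L$ by its identity component, so each of its
components meets $T$. By i), the same is true of $K$. Now ii) follows from
Lemma~\ref{lem:formal}, and it implies that our map is injective.

Let us show that $(\Lambda,q)$ is adapted. By Lemma~\ref{lem:formal}, an
ordered product of infinitesimal points of $T$ and of the root subgroups
lies in $K$ only if all its factors do. Suppose that $q(-\alpha)<\infty$.
Then $U_\alpha\subset P_F$ normalizes $K$. Apply \eqref{eq:opp} over
$k[[x,y]]/(y^{q(-\alpha)})$. We get $(1+xy)^{\la\chi,\alpha^\vee\ra}=1$
for $\chi\in\Lambda$, which is (A1) for $-\alpha$. For (A2), conjugate by
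a representative of $s_\alpha$ in $L$, and use \eqref{eq:tor} with
$t\in T_\Lambda$ and $x=1$. For (A3), apply \eqref{eq:comm} over the
quotient of $k[[x,y]]$ by $y^{q(\beta)}$, and also by $x^{q(\alpha)}$ if
$\alpha\notin\Phi_F$; an infinite exponent imposes no relation. If
$q(\gamma)$ is finite, we get $(x^iy^j)^{q(\gamma)}=0$, as required.

Conversely, let $(\Lambda,q)$ be adapted. Choose positive roots, and
consider the closed subscheme
\[
Z=\prod_{\alpha<0}U_\alpha[q(\alpha)]\cdot T_\Lambda\cdot
\prod_{\alpha>0}U_\alpha[q(\alpha)]
\]
of the big cell. Let $(R,\mathfrak n)$ be a finite local $k$-algebra. For
$i\ge1$, call {\em generators of level $i$} the $R$-points of $T_\Lambda$
and of the $U_\alpha[q(\alpha)]$ which are trivial modulo $\mathfrak n^i$.
Let $\Gamma_i$ be the group which they generate. By
\eqref{eq:comm}--\eqref{eq:tor}, (A1) and (A3), a generator of level $1$
and a generator of level $i$ commute up to an element of $\Gamma_{i+1}$.
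So the $\Gamma_i$ form a finite central series of $\Gamma_1$. Modulo
$\Gamma_{i+1}$, a generator of level $i$ can thus be moved into its own
factor of an ordered product. By induction on $i$, every element of
$\Gamma_1$ is an ordered product. In other words, the formal completion
$\widehat Z$ of $Z$ at $1$ is a formal subgroup of $G$. The same formulas,
with $x\in k$ and $\alpha$ a root of $L$, show by (A1)--(A3) that $L(k)$
normalizes $\widehat Z$.

Let $K^0$ be the smallest closed subscheme of $G$ containing $\widehat Z$.
It is a connected subgroup normalized by $L$. The component $Z^0$ of $Z$
through $1$ is the product of an integral variety and a finite local
scheme, so its coordinate ring embeds in that of $\widehat Z$. Hence $K^0$
meets the big cell in $Z^0$, and $K=K^0T_\Lambda$ meets it in $Z$. Finally
$L$ normalizes $K$: the $U_\alpha$ with $\alpha\in\Phi_F$ centralize
$T_\Lambda(k)$ by (A2), and the other root subgroups of $L$ lie in $K$.
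\end{proof}

\begin{defi}\label{def:datum}
A {\em datum} $D$ consists of a cone $C$ and, for each face $F$, of a
triple $(\Lambda_F,q_F,q'_F)$, such that:
\begin{itemize}
\item[(D1)] $(\Lambda_F,q_F)$ and $(\Lambda_F,q'_F)$ are adapted to $F$,
and $q_F=q'_F$ on $\Phi_F$;
\item[(D2)] the assignment $F\mapsto(\Lambda_F,q_F,q'_F)$ is
$W$-equivariant;
\item[(D3)] if $F\subset E$, then $\Lambda_F\subset\Lambda_E$,
$q_E\le q_F$ and $q'_E\le q'_F$;
\item[(D4)] $\Lambda_C=X$ and $q_C=q'_C=1$.
\end{itemize}
We call $D$ {\em tame} if all the $q_F,q'_F$ take values in
$\{1,\infty\}$, and we then put $\Z_D=\Z$. By Remark~\ref{rem:A3}, the
tame data are the same in all characteristics. Otherwise $D$ is
{\em wild}; it then determines the prime $p$, and we put $\Z_D=\F_p$.
\end{defi}

Given $D$, let $K_F$ be the subgroup attached to $(\Lambda_F,q_F)$, and
$K'_F$ the image under $\tau$ of the subgroup attached to
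$(\Lambda_F,q'_F)$. By Proposition~\ref{prop:subgroups},
\begin{equation}\label{eq:compat}
K_F\cap L_F=K'_F\cap L_F,\qquad
K_E\subset K_F\ \text{ and }\ K'_E\subset K'_F\quad\text{if }F\subset E .
\end{equation}

If the weights of a $G$-module $V$ lie in $C$, then
$e_F=\lim_{t\to0}\lambda_F(t)$ exists in $\operatorname{End}V$. It is the
projection onto $\bigoplus_{\chi\in F}V_\chi$. It commutes with $L_F$, and
\begin{equation}\label{eq:ue}
ue_F=e_F=e_Fu^-\qquad(u\in U_F,\ u^-\in U_F^-).
\end{equation}
If $\alpha^\vee$ vanishes on $F$, then $U_\alpha$ acts trivially on the
$L_F$-module $e_FV$. Hence $U_\alpha e_F=e_F=e_FU_{-\alpha}$ whenever
$\alpha^\vee\ge0$ on $F$.

Now let $M$ be a reductive monoid over $k$. It is affine and contains $G$
as an open subset (\cite[Thms.~1 and 2]{Ri}), so $k[M]$ is a sub-bialgebra
of $k[G]$. The {\em weights of $M$} are those of $T$ acting on $k[M]$ by
right translations. They generate a cone $C$, and the limits $e_F$ exist
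in $M$. We use the following standard fact: every $(G\times G)$-orbit
contains some $e_F$, and $e_E,e_F$ lie in the same orbit if and only if
$E\in WF$ (\cite[Ch.~6]{Pu}; see also \cite[Lemma~3, Prop.~4]{Ri}). The
idempotent $e_{F_0}$ is central, and $e_{F_0}M=Ge_{F_0}G$ is the unique
closed orbit, called the {\em kernel} of $M$.

\begin{prop}\label{prop:datum}
There is a unique datum $D(M)$ with cone $C$ such that
$K_F=\{g:ge_F=e_F\}$ and $K'_F=\{g:e_Fg=e_F\}$ for all $F$. The lattice
$\Lambda_F$ is generated by the weights of $M$ which lie in $F$.
\end{prop}

\begin{proof}
The left stabilizer of $e_F$ is the pointwise stabilizer of $e_Fk[M]$. It
is normalized by $L_F$, and it meets $T$ in $T_{\Lambda_F}$, with
$\Lambda_F$ as stated. It contains $U_\alpha$ if $\alpha^\vee\ge0$ on $F$.
The converse holds because the weight $\chi$ of a $U_\alpha$-fixed vector
satisfies $\la\chi,\alpha^\vee\ra\ge0$. So
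Proposition~\ref{prop:subgroups} applies. It applies to the right
stabilizers as well, by means of $\tau$ and the opposite monoid. The two
stabilizers have the same intersection with $L_F$, which gives (D1).
Conditions (D2)--(D4) follow from $we_Fw^{-1}=e_{wF}$, from
$e_Ee_F=e_Fe_E=e_F$ for $F\subset E$, and from $e_C=1$.
\end{proof}

\section{Seminormal reductive monoids}

Let $R$ be a ring and $C$ a cone. For $f\in R[G]$ and a face $F$, write
\[
f(gth)=\sum_{\chi\in X}f_\chi(g,h)\chi(t)\quad(g,h\in G,\ t\in T),
\qquad f_F=\sum_{\chi\in F}f_\chi .
\]
Let $B_C(R)$ be the algebra of those $f$ with $f_\chi=0$ for all
$\chi\notin C$. On this algebra $f\mapsto f_F$ is multiplicative. For any
cocharacter $\lambda$, the function
$f\mapsto\min\{\la\chi,\lambda\ra:f_\chi\ne0\}$ is a valuation on $k[G]$.
Hence $B_C(k)$ is normal.

\begin{lem}\label{lem:finite}
Let $R$ be a field or $\Z$. Let $V$ be a $G$-module, free of finite rank
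over $R$, whose weights generate the cone $C$. Then $B_C(R)$ is a finite
module over the algebra $A$ generated by the matrix coefficients of $V$.
In particular, every algebra between $A$ and $B_C(R)$ is finitely generated.
\end{lem}

\begin{proof}
The integral closure of $A$ in the fraction field of $R[G]$ is finite
over $A$. It is the intersection of the discrete valuation rings of that
field which contain $A$. Let $O$ be the completion of such a ring, and
$\varpi$ a uniformizer. The generic point of $G$ gives a point $\xi$ of
$G$ over the fraction field of $O$. By the Cartan decomposition
(\cite[4.4.3]{BT}), $\xi=g\lambda(\varpi)h$, with $g,h\in G(O)$ and
$\lambda$ a cocharacter of $T$. Since $A\subset O$, the element
$\lambda(\varpi)$ maps $V\otimes O$ into itself, so $\lambda\ge0$ on $C$.
Thus $f(\xi)=\sum f_\chi(g,h)\varpi^{\la\chi,\lambda\ra}\in O$ for every
$f\in B_C(R)$.
\end{proof}

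\begin{defi}
Let $D$ be a datum. By (D3), the set
$\Sigma_D=\bigcup_F(\Lambda_F\cap F^\circ)$ is a submonoid of $X$. For a
$\Z_D$-algebra $R$, let $A_D(R)$ be the set of $f\in R[G]$ such that
$f_\chi=0$ for $\chi\notin\Sigma_D$, and
\begin{equation}\label{eq:AD}
f_F(gu,h)=f_F(g,h)=f_F(g,u'h)\qquad
(u\in U_\alpha[q_F(\alpha)],\ u'\in U_{-\alpha}[q'_F(\alpha)])
\end{equation}
for all $F$ and $\alpha$ with $q_F(\alpha)<\infty$. This is a
$(G\times G)$-stable subalgebra of $B_C(R)$. Condition \eqref{eq:AD} is
empty if $D$ is tame.
\end{defi}

Call a finite-dimensional $G$-module over $k$ {\em admissible} if its
weights lie in $C$, and if $K_Fe_F=e_F=e_FK'_F$ on it for every $F$. By
Proposition~\ref{prop:subgroups}~ii) and the observations following
\eqref{eq:ue}, $A_D(k)$ is the span of the matrix coefficients of the
admissible modules. The next lemma is the key point: a condition on one
side, at one face, implies the conditions on both sides at all faces.

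\begin{lem}\label{lem:key}
Let $V$ be a finite-dimensional $G$-module, generated by an $L_F$-submodule
$Y$. Assume that the weights of $Y$ lie in $F^\circ$, and that $K_F$ fixes
$Y$ pointwise. Then $V$ is admissible.
\end{lem}

\begin{proof}
The subspace $Y$ is stable under $P_F$, hence under a Borel subgroup
containing $T$. So $V$ is filtered by highest weight modules whose highest
weights are weights of $Y$. Each weight of $V$ therefore lies in the convex
hull of $W\chi$, for some $\chi\in F^\circ$. Thus the weights of $V$ lie in
$C$, and a face $E$ with $e_EV\ne0$ contains a $W$-conjugate of $F$. By
(D2), it is enough to consider faces $E\supset F$. Put $e=e_E$.

By \eqref{eq:compat}, $K_E$ fixes $Y$ pointwise. As $L_E$ normalizes $K_E$,
the latter also fixes the span $Y'\subset eV$ of $L_EY$. The cell
$U_E^-L_EU_E$ is dense and $U_E\subset K_E$, so $V$ is spanned by
$U_E^-(k)Y'$. By \eqref{eq:ue} we get $eV=Y'$, and hence $K_Ee=e$.

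Let $g$ be a point of $K'_E$, with values in any $k$-algebra. By
Proposition~\ref{prop:subgroups}~i), transformed by $\tau$, we have
$g=u^-lu$ with $u^-\in U_E^-$, $u\in U_E$ and
$l\in K'_E\cap L_E\subset K_E$. Hence $ege=le=e$. For $v\in U_E^-(k)$ and
$y\in Y'$, apply this to the point $gv$ of $K'_E$. We obtain
$eg(vy)=y=e(vy)$. The vectors $vy$ span $V$, so $eg=e$.
\end{proof}

\begin{lem}\label{lem:exist}
For each face $F$ there is an admissible module $V_F$ such that the
pointwise stabilizer of $e_FV_F$ is exactly $K_F$. These modules can be
chosen so that their weights together generate $C$.
\end{lem}

\begin{proof}
Put $P=K_FL_F$ and $H=P/K_F=L_F/(K_F\cap L_F)$. Choose a $W_F$-invariant
$\chi\in\Lambda_F\cap F^\circ$, with $\chi=0$ if $F=F_0$. It is a character
of $L_F$, and even of $H$, by Proposition~\ref{prop:subgroups}~ii). We have
$\la\chi,\alpha^\vee\ra>0$ for the roots of $U_F$, and $G/P_F\to G/P$ is
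finite and surjective. Hence the line bundle
$\mathcal L=G\times^Pk_{-\chi}$ on $G/P$ is ample.

Let $Y_0$ be a faithful self-dual $H$-module which has the trivial module
as a direct summand, and let $Y=Y_0\otimes k_{n\chi}$. Take $n$ so large
that the weights of $Y$ lie in $F^\circ$, that $\mathcal L^n$ is very ample,
and that $G\times^PY^*$ is generated by its global sections. Put
\[
V_F=H^0(G/P,G\times^PY^*)^* .
\]
Evaluation at the base point embeds $Y$ in $V_F$ as a $P$-submodule, and
this submodule generates $V_F$. So $V_F$ is admissible, by
Lemma~\ref{lem:key}. A point of $G$ which fixes $Y$ pointwise fixes the
line $k_{n\chi}\subset Y$. It then lies in $P$, because $\mathcal L^n$ is
very ample. Finally it lies in $K_F$, because $H$ acts faithfully on $Y$.

The weights of $V_{F_0}$ generate $F_0$ as a cone, and every $V_F$ has a
weight in $F^\circ$. This gives the last assertion.
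\end{proof}

Recall that the seminormalization of a variety is its unique finite
seminormal cover which is bijective on scheme-theoretic points and
induces isomorphisms of all residue fields (\cite{Sw}).

\begin{teo}\label{teo:field}
For every datum $D$ in the characteristic of $k$, the scheme
$M_{D,k}=\Spec A_D(k)$ is a seminormal reductive monoid with unit group
$G$ and datum $D$. If $M$ is any reductive monoid over $k$ and $D=D(M)$,
then $M_{D,k}$ is the seminormalization of $M$, and $M_{D,k}\to M$ is an
isomorphism on each $(G\times G)$-orbit.

Consequently, $M\mapsto D(M)$ is a bijection between the isomorphism
classes of seminormal reductive monoids over $k$ with unit group $G$ and
the data.
\end{teo}

\begin{proof}
The algebra $A_D(k)$ is $(G\times G)$-stable, so it is a sub-bialgebra of
$k[G]$. It is finitely generated and has cone $C$, by
Lemmas~\ref{lem:finite} and~\ref{lem:exist}. The module $V_C$ is faithful,
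so inverting its determinant in $A_D(k)$ gives $k[G]$. Hence the unit group
of $M_{D,k}$ is $G$. By Lemma~\ref{lem:exist}, the left stabilizer of $e_F$
in $M_{D,k}$ is $K_F$. The anti-involution $\tau$ exchanges the roles of
$q$ and $q'$, so the right stabilizer is $K'_F$. Thus the datum is $D$.

Let $f\in k(G)$ with $f^2,f^3\in A_D(k)$. Then $f\in B_C(k)$, since this
ring is normal. The functions $f_F^2$ and $f_F^3$ on $G\times G$ are
invariant under $K_F\times K'_F$, acting as in \eqref{eq:AD}. So is $f_F$,
which is either zero or their quotient. Hence $f\in A_D(k)$, and $M_{D,k}$
is seminormal.

Now let $D=D(M)$. Every finite-dimensional $M$-module is admissible, so
$k[M]\subset A_D(k)$. The resulting morphism $\pi:M_{D,k}\to M$ is finite
by Lemma~\ref{lem:finite}. It is bijective on orbits, since on both sides
these are indexed by the faces modulo $W$. It remains to show that $e=e_F$
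has the same stabilizer in $G\times G$ for both monoids.

Let $g,h$ be points of $G$, over some $k$-algebra, with $ge=eh$ in $M$.
This element is a unit of the irreducible monoid $eMe$, with inverse
$g^{-1}e=eh^{-1}$. The homomorphism $l\mapsto le$ from $L_F$ to the unit
group of $eMe$ is dominant by \eqref{eq:ue}, hence faithfully flat. After
a faithfully flat base change we may therefore write $ge=le=eh$ with
$l\in L_F$. Then $l^{-1}g\in K_F$ and $hl^{-1}\in K'_F$, so that
$ge=le=el=eh$ holds in $M_{D,k}$ too. Thus $\pi$ is an isomorphism on each
orbit. In particular it is bijective and preserves residue fields.
\end{proof}

For a given cone $C$, the tame datum with $\Lambda_F=X\cap\Q F$ for all $F$
gives the normal algebra $B_C(k)$, which is finite over $k[M]$ for every
$M$ with cone $C$. These data therefore correspond to the normal monoids,
and we recover the classification of \cite{Ri} in Renner's form.

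\begin{example}
Let $G=\operatorname{GL}_2$ and let $C$ be the positive quadrant. A datum
is determined by its value on the ray $F=\Q_{\ge0}\varepsilon_1$. There
$\Lambda_F=n\Z\varepsilon_1$, and the values $q,q'$ of $q_F,q'_F$ at
$\varepsilon_2-\varepsilon_1$ are powers of $p$ dividing $n$. So the
seminormal monoids whose normalization is the monoid of $2\times2$ matrices
correspond to such triples $(n,q,q')$. Their simple modules are those with
highest weight in $\Sigma_D$, and thus depend only on $n$. If $n=p>1$, we
get four monoids with the same simple modules. Transposition extends to
just two of them.
\end{example}

\section{Classification of reductive monoids over a base}

\subsection{Affineness}

Locally on the base, a reductive monoid is the pull-back of one over a
noetherian ring (\cite[\S\S8, 9, 11.2]{EGA}). We use this freely. We also
use the fibrewise criterion: a morphism between flat $S$-schemes of finite
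presentation is an isomorphism if it is one on all geometric fibres
(\cite[17.9.5]{EGA}). We denote by $M_s$ a geometric fibre over $s\in S$.

\begin{lem}\label{lem:basic}
Let $N$ be a monoid scheme, flat and of finite presentation over $S$, with
affine fibres.

{\em i)} The functor of units of $N$ is an open subscheme.

{\em ii)} Let $Y$ be flat and of finite presentation over $S$, with
integral geometric fibres. Let $Y'\subset Y$ be a retrocompact open subset
meeting every fibre. Two $S$-morphisms $Y\to N$ which agree on $Y'$ are equal.
\end{lem}

\begin{proof}
i) The functor of units is represented by $\{xy=yx=1\}\subset N\times_SN$.
It maps to $N$ by a monomorphism locally of finite presentation. Suppose
that $x\in N(R)$ is a unit modulo a nilpotent ideal. By flatness, left and
right multiplication by $x$ are automorphisms of $N_R$, so $x$ is a unit.
Our monomorphism is thus \'etale, hence an open immersion.

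ii) We may assume $S$ noetherian. Over an artinian local base, $N$ is affine
and $Y'$ is schematically dense, so the assertion holds. In general, the
equalizer is therefore a subscheme of $Y$ which contains all infinitesimal
neighbourhoods of all fibres. By Krull's intersection theorem it is $Y$.
\end{proof}

In particular, there is at most one isomorphism between two reductive
monoids with unit group $G$.

We need the following result. Let $\Gm$ act on a scheme $Y$ of finite
presentation over $S$. Then the fixed locus $Y^{\Gm}$ is a closed
subscheme, the functor $Y^+$ of equivariant maps $\A^1\to Y$ is a scheme
of finite presentation, and evaluation at $0$ is an affine morphism
$Y^+\to Y^{\Gm}$. This is \cite[Thm.~A]{Ric}; the linearizability assumed
there holds by the relative Sumihiro theorem of \cite{AHR}. With it we adapt
the contraction onto the kernel which is used in \cite[Thm.~2]{Ri}.

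\begin{prop}\label{prop:local}
Let $M$ be a reductive monoid over $S$ and let $s\in S$. After replacing
$S$ by an open neighbourhood of $s$, there is a central idempotent
$e\in M(S)$ such that $eM_s$ is the kernel of $M_s$, and such that
\[
M'=\{x\in M: ex\text{ is a unit of }eM\}
\]
is an open submonoid, affine over $S$. It contains $G_S$ and the fibre of
$M$ over $s$.
\end{prop}

\begin{proof}
We may assume $S$ noetherian. Let $\mu$ be the central cocharacter
$\lambda_{F_0}$ of the cone of $M_s$, and let $\Gm$ act on $M$ through
$\mu$. Over $R=\mathcal O_{S,s}/\mathfrak m_s^n$, the scheme $M_R$ is the
spectrum of a flat graded algebra. Its part of negative degree vanishes
modulo $\mathfrak m_s$, hence vanishes. So evaluation at $1$ is a morphism
$M^+\to M$ which becomes an isomorphism over each such $R$. It is therefore
\'etale at the points over $s$. By Lemma~\ref{lem:basic} it is also a
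monomorphism. Hence, after shrinking $S$, the unit section lifts to $M^+$.
That is, $\mu$ extends to a morphism $\bar\mu:\A^1_S\to M$.

By Lemma~\ref{lem:basic}, $\bar\mu$ is multiplicative and central. Put
$e=\bar\mu(0)$. The map $x\mapsto(t\mapsto\bar\mu(t)x)$ is a section of
$M^+\to M$, so $M^+=M$ and $M^{\Gm}=eM$. Thus $x\mapsto ex$ is an affine
morphism $M\to eM$.

As a retract of $M$, the monoid $eM$ is flat, and its geometric fibres are
integral and affine. So its unit group $H$ is open. Each $H_t$ is reduced,
and the homomorphism $G_t\to H_t$ is dominant, hence surjective. Therefore
$H$ is a smooth group scheme with connected reductive fibres. Such a group
scheme is separated (\cite[VI$_{\rm B}$, 5.5]{SGA}), and then affine
(\cite[XVI, 5.2]{SGA}). So its preimage $M'$ is affine over $S$. Finally,
$eM_s$ is the kernel of $M_s$, and hence equals $H_s$.
\end{proof}

\begin{prop}\label{prop:rigid}
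Let $M=\Spec A$ be an affine reductive monoid over a noetherian ring $R$
with connected spectrum. Then $D=D(M_s)$ does not depend on $s$, the ring
$R$ is a $\Z_D$-algebra, and $A\subset A_D(R)$.
\end{prop}

\begin{proof}
The map $A\to R[G]$ is injective after every base change
(\cite[11.10.10]{EGA}). Let $A_\chi$ be the summand of $A$ of weight
$\chi$. Let $\mathfrak a\subset R$ be the ideal generated by the coordinates
of its elements in a basis of the free module $R[G]$. If $\chi$ is not a
weight of $M_s$, then $A_\chi\otimes R_s/\mathfrak m_s^n=0$ for all $n$, so
$\mathfrak a_s=0$. Otherwise $\mathfrak a_s=R_s$. By connectedness,
$\mathfrak a$ is $0$ or $R$. So all the fibres have the same weights, and
these are the weights of $A$. In particular $C$ and the $\Lambda_F$ are
constant, and the limits $e_F$ exist in $M(R)$.

Fix $e=e_F$. The closed subscheme $Me$ is a retract of $M$, so it is flat,
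with integral geometric fibres. In each of them the orbit $Ge\cong G/K_F$
is open. Hence $Me$ is smooth over $R$ along the section $e$. If $I$ is
the ideal of this section, then $I/I^2$ is a projective $R$-module, graded
by the conjugation action of $T$. Its graded pieces have constant rank. By
Lemma~\ref{lem:formal}, it follows that $q_F$ is constant.

Let $q=q_F(\alpha)$ be finite. The stabilizer of $e$ in $U_\alpha$ is
defined by the homogeneous ideal $\mathfrak b\subset xR[x]$ generated by
the pull-back of $I$ under $x\mapsto u_\alpha(x)e$. The only weight of
$I/I^2$ which is a positive multiple of the weight $-\alpha$ of $x$ is
$-q\alpha$. So $\mathfrak b=\mathfrak c\,x^qR[x]+\mathfrak b^2$ for some
ideal $\mathfrak c\subset R$. By induction on the degree,
$\mathfrak b=\mathfrak c\,x^qR[x]$. On the fibres we see that
$\mathfrak c=R$. Thus the stabilizer is $U_\alpha[q]$.

Since this is a subgroup, $\binom qi=0$ in $R$ for $0<i<q$. If $q>1$, the
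greatest common divisor of these integers is the prime $p$ dividing $q$,
so $p=0$ in $R$. The same arguments apply to $eM$ and $q'_F$. As
$f_F(g,h)=f(ge_Fh)$ for $f\in A$, we conclude that $A\subset A_D(R)$.
\end{proof}

\begin{teo}\label{teo:affine}
A reductive monoid $M$ over a scheme $S$ is separated over $S$. It is
affine over $S$ if and only if the dimension of the kernel of $M_s$ is a
locally constant function of $s$.
\end{teo}

\begin{proof}
The open sets $M'\times_SM'$ given by Proposition~\ref{prop:local} cover
$M\times_SM$, and the diagonal is closed in each of them. If $M$ is affine,
then $D(M_s)$ is locally constant, and it determines the dimension of the
kernel by Theorem~\ref{teo:field}.

Conversely, keep the notation of the proof of Proposition~\ref{prop:local}.
For $t$ near $s$, the irreducible closed ideal $eM_t$ has dimension
$\dim H_t=\dim H_s$, and contains the kernel of $M_t$. If this kernel also
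has dimension $\dim H_s$, then $eM_t$ is a single orbit, so $eM_t=H_t$.
Hence $M=M'$ over a neighbourhood of $s$.
\end{proof}

\begin{example}
Let $S$ be the spectrum of a discrete valuation ring. Remove from the
multiplicative monoid $\A^1_S$ the origin of the closed fibre. What remains
is a smooth reductive monoid which is not affine.
\end{example}

\subsection{The classification}

From now on we consider the data of all characteristics together.

\begin{prop}\label{prop:model}
For every datum $D$ and every $\Z_D$-algebra $R$, we have
$A_D(R)=A_D(\Z_D)\otimes R$. The scheme $M_D=\Spec A_D(\Z_D)$ is a
seminormal reductive monoid over $\Z_D$. Every affine seminormal reductive
monoid over a scheme $S$ is, locally on $S$, isomorphic to
$M_D\times_{\Z_D}S$ for a unique $D$.
\end{prop}

\begin{proof}
If $D$ is wild, the first two assertions follow from
Theorem~\ref{teo:field} by flat base change. Let $D$ be tame.

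Call a subset of $X$ {\em saturated} if, with $\chi$, it contains all the
points of $\chi+\Z\alpha$ between $\chi$ and $s_\alpha\chi$, for every root
$\alpha$. We claim that $\Sigma_D$ is saturated. It is $W$-stable. Let
$\chi\in\Sigma_D$, let $\chi-i\alpha$ lie strictly between $\chi$ and
$s_\alpha\chi$, and let $E$ be the face with $\chi-i\alpha\in E^\circ$. Then
$E$ contains $\chi$ and $s_\alpha\chi$. So $\chi\in\Lambda_E$ by (D3), and
$\alpha\in\Lambda_E$ by (A2). This proves the claim.

Thus $\Sigma_D$ is the directed union of its finite saturated subsets $\pi$.
Let $O_\pi(R)$ be the set of $f\in R[G]$ with $f_\chi=0$ for
$\chi\notin\pi$. By a theorem of Donkin (\cite{Do}, \cite[II.A]{Ja}), over
any field its dimension is $\sum(\dim H^0(\lambda))^2$, summed over the
dominant $\lambda\in\pi$; here $H^0(\lambda)$ is the dual Weyl module. This
number does not depend on the field. As $\Z[G]/O_\pi(\Z)$ is torsion-free,
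it follows that $O_\pi(\Z)\otimes\F_\ell=O_\pi(\F_\ell)$ for every prime
$\ell$. The same then holds for $A_D$.

Now $A_D(R)$ is the kernel of $\theta\otimes R$, where $\theta$ is the map
of free abelian groups $f\mapsto(f_\chi)_{\chi\notin\Sigma_D}$. We have just
shown that the cokernel of $\theta$ has no torsion. So the formation of the
kernel commutes with every base change. The algebra $A_D(\Z)$ is
$(G\times G)$-stable with torsion-free quotient, so it is a sub-bialgebra.
It is finitely generated, by Lemma~\ref{lem:finite} applied to a sum of Weyl
modules with highest weights in $\Sigma_D$. The second assertion now follows
from Theorem~\ref{teo:field}, Lemma~\ref{lem:basic} and the fibrewise
criterion.

For the last assertion, Proposition~\ref{prop:rigid} gives locally a
homomorphism $M_D\times S\to M$. It is an isomorphism on the geometric
fibres, by Theorem~\ref{teo:field}, and hence an isomorphism.
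\end{proof}

Let $F$ be a $W$-stable face of the cone $C$ of $D$. A $W$-invariant
$\delta\in\Lambda_F\cap F^\circ$ is a character of $G$, and belongs to
$A_D(\Z_D)$. The open submonoid $\{\delta\ne0\}$ of $M_D$ has cone $C+\Q F$.
The faces of this cone are the $E+\Q F$ with $E\supset F$, and their
idempotents are the $e_E$. So this submonoid is $M_{D[F]}\times\Spec\Z_D$,
where the {\em localization} $D[F]$ is the datum which assigns
$(\Lambda_E,q_E,q'_E)$ to the face $E+\Q F$.

We write $D'\le D$ if $D'$ is a localization of $D$; this is a partial order.
If $D_1,D_2\le D$ have cones $C_1,C_2$, the corresponding open submonoids
intersect in the one with cone $C_1+C_2$. Its datum $D_1\wedge D_2$ does not
depend on $D$.

\begin{lem}\label{lem:open}
Every open submonoid $N\subset M_{D,k}$ which contains $G$ is $M_{D',k}$ for
some $D'\le D$.
\end{lem}

\begin{proof}
The kernel of $N$ contains the limit of a central cocharacter. This limit is
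$e_F$, for a $W$-stable face $F$ of the cone of $D$. Both $N$ and
$M_{D[F],k}$ are open and $(G\times G)$-stable, with $Ge_FG$ as their only
closed orbit. So each of them is the union of the orbits whose closure
contains $e_F$.
\end{proof}

For a function $s\mapsto D(s)$ from a scheme $S$ to the set of data, put
$S_D=\{s\in S:D\le D(s)\}$. We can now state the classification.

\begin{teo}\label{teo:main}
Let $S$ be any scheme. Assigning to $M$ the function $s\mapsto D(M_s)$ gives
a bijection between the isomorphism classes of seminormal reductive monoids
over $S$ with unit group $G$ and the functions such that:
\begin{itemize}
\item[(a)] each $S_D$ is open and retrocompact, and locally on $S$ only
finitely many of them are non-empty;
\item[(b)] if $D$ is wild, with prime $p$, then $p=0$ on the open subscheme
$S_D$.
\end{itemize}
The monoid is the union of its open subschemes $M_D\times_{\Z_D}S_D$. It is
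affine over $S$ if and only if the function is locally constant. It is normal
if and only if each $D(s)$ is tame, with $\Lambda_F=X\cap\Q F$ for all $F$.
\end{teo}

\begin{proof}
Since isomorphisms are unique, the question is local on $S$. Given $M$, we
may assume $S$ noetherian. By Propositions~\ref{prop:local}
and~\ref{prop:model}, each $s$ has an open neighbourhood $S'$ which is a
$\Z_{D(s)}$-scheme, and over which $M_{D(s)}\times S'$ is an open submonoid of
$M$. By Lemma~\ref{lem:open}, $D(s)\le D(t)$ for all $t\in S'$. Hence each
$S_D$ is open, and (b) holds.

Finitely many of these open submonoids cover $M$. For any $t$, one of them
meets the kernel of $M_t$, and so contains $M_t$. The function thus takes
finitely many values. Each value has finitely many localizations, and (a)
follows.

Locally on $S_D$ we have open immersions $M_D\times S_D\to M$. They glue by
Lemma~\ref{lem:basic}. Their images cover $M$, and two of them intersect in
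$M_{D_1\wedge D_2}\times(S_{D_1}\cap S_{D_2})$, as one sees on the fibres. So
the function determines $M$.

Conversely, take a function satisfying (a) and (b), and glue the schemes
$M_D\times S_D$ along the open subschemes just described. To check the cocycle
condition, note that $S_{D_1}\cap S_{D_2}\cap S_{D_3}$ is covered by the $S_D$
with $D\ge D_1,D_2,D_3$. Over such an $S_D$, the three pieces are open
subschemes of $M_D\times S_D$, glued along their intersections.

We obtain a flat scheme $M$, of finite presentation by (a), whose fibre over
$s$ is that of $M_{D(s)}$. The open sets $M_D\times M_D\times S_D$ therefore
cover $M\times_SM$, and the multiplications glue. The unit group is $G_S$, by
Lemma~\ref{lem:basic}. The last two assertions follow from
Proposition~\ref{prop:model} and from the discussion after
Theorem~\ref{teo:field}.
\end{proof}

\begin{rem}
A non-split reductive group scheme splits on an \'etale cover $S'\to S$. So
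Theorem~\ref{teo:affine} holds for it as well. Since isomorphisms are unique,
a seminormal monoid over $S'$ has a descent datum exactly when the two
pull-backs of its function to $S'\times_SS'$ agree. Descent is effective in
schemes for the affine monoids, and in algebraic spaces for all of them. Over
a field, the geometrically seminormal monoids thus correspond to the
Galois-invariant data.
\end{rem}

\section{Some consequences}

\begin{cor}
Let $k$ be algebraically closed of characteristic $p>0$. A seminormal
reductive monoid over $k$ with tame datum is defined over $\Z$. A reductive
monoid with wild datum does not lift to a flat monoid scheme over the ring
$W_2(k)$ of Witt vectors of length two.
\end{cor}

\begin{proof}
The first assertion is contained in Proposition~\ref{prop:model}. A lift to
$W_2(k)$ is affine. Its unit group is open, hence reductive and split. If the
datum were wild, Proposition~\ref{prop:rigid} would give $p=0$ in $W_2(k)$.
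\end{proof}

We now drop the assumption of seminormality. We use the theorem of Haiman and
Sturmfels (\cite[Thm.~1.1, Cor.~1.2]{HS}). It concerns a polynomial ring over
any base ring, graded by an abelian group in such a way that $1$ is the only
monomial of degree zero. The homogeneous ideals whose quotients have locally
free graded pieces of prescribed ranks are then parametrized by a projective
scheme.

\begin{teo}\label{teo:moduli}
The functor which assigns to $S$ the set of isomorphism classes of all affine
reductive monoids over $S$ with unit group $G$ is represented by a disjoint
union $\mathcal M$ of projective $\Z$-schemes. The seminormal monoids form an
open and closed subscheme $\coprod_D\Spec\Z_D$, and $\mathcal M_\Q$ is a
disjoint union of copies of $\Spec\Q$.
\end{teo}

\begin{proof}
The functor is a Zariski sheaf and commutes with filtered colimits of rings.
So it is enough to consider noetherian rings $R$. By
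Proposition~\ref{prop:rigid}, we may fix the datum $D$. Put $B=A_D(\Z_D)$,
$e=e_{F_0}$ and $\Lambda=\Lambda_{F_0}$, and grade $B=\bigoplus_{n\ge0}B_n$ by
$\lambda_{F_0}$.

{\em Passage to the fibre over $e$.} The geometric fibres of
$H=eM_D=\Spec B_0$ are the kernels. So the orbit map $G\times G\to H$ is
faithfully flat, and the stabilizer $J$ of $e$ is flat. By descent, taking the
fibre at $e$ is an exact tensor equivalence $N\mapsto\overline N$ from
$(G\times G)$-equivariant $(B_0\otimes R)$-modules to $J_R$-modules. The action
of $1\times T_\Lambda\subset J$ grades $\overline B$ by $X/\Lambda$. This refines
the grading by $n$, and the pieces are free of finite rank over $\Z_D$. Over
an algebraically closed field, the weights of $1\times T$ in $N$ are all the
lifts to $X$ of the weights of $\overline N$. To see this, restrict sections to
the closed orbit $T/T_\Lambda\subset H$, and use left translations.

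The ring $\Z_D[J]$ is a free $\Z_D$-module. This is clear if $\Z_D$ is a field.
If $\Z_D=\Z$, then $J\cong K\times G$ as a scheme, where $K$ is the left
stabilizer of $e$, and the flat ring $\Z[K]$ embeds in the coordinate ring of
$T_\Lambda\times\prod_{q_{F_0}(\alpha)=\infty}U_\alpha$. Hence stability under $J$
is a closed condition on subbundles.

Let $M=\Spec A$ have datum $D$. Then $A\subset B\otimes R$, and the quotient is
flat because the inclusion remains injective after base change. Moreover
$A_0=B_0\otimes R$, since $H_R\to eM$ is an isomorphism on the geometric fibres
by Theorem~\ref{teo:field}. So $M$ is determined by the $J$-stable subalgebra
$\overline A\subset\overline B\otimes R$, whose graded pieces are subbundles.
Their ranks define a function $h:X/\Lambda\to\mathbb N$, locally constant on
$\Spec R$. Fix a function $h$ which comes from a monoid $M_1$ over an
algebraically closed field. Let $\mathcal H$ be the functor of all $J$-stable
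subalgebras of $\overline B\otimes R$ whose graded pieces are subbundles with
ranks $h$.

{\em The functor $\mathcal H$ is a projective scheme.} Choose $d$ such that the
weights of $M_1$ of degree at most $d$ generate $C$. Let $Y$ be the projective
$\Z_D$-scheme of $J$-stable graded subbundles
$\mathcal E\subset\overline B_1\oplus\dots\oplus\overline B_d$ with ranks $h$. At a
geometric point $y$ of $Y$, the space $k\oplus\mathcal E_y$ corresponds to a
$(G\times G)$-submodule of $B\otimes k$. Its weights are determined by $h$, so
they generate $C$. By Lemma~\ref{lem:finite}, $\overline B\otimes k$ is finite
over $\Sym\mathcal E_y$. The generators of positive degree of
$\overline B_Y/\mathcal E\overline B_Y$ are thus nilpotent on all fibres, hence
nilpotent. So $\overline B_Y$ is a finite graded $\Sym\mathcal E$-module.

Its graded submodules are homogeneous ideals of the square-zero extension
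$\Sym\mathcal E\oplus\overline B_Y$, which we grade by $(X/\Lambda)\times\Z$.
By the theorem of Haiman and Sturmfels, applied locally on $Y$, those whose
graded pieces are subbundles with ranks $h$ form a proper $Y$-scheme. Inside
it, $\mathcal H$ is defined by closed conditions: to be $J$-stable, to be closed
under multiplication, and to agree with $\mathcal O\oplus\mathcal E$ in degrees
at most $d$. So $\mathcal H$ is a proper scheme over $\Z_D$. The closed
subschemes of $\mathcal H\times\mathcal H$ on which the two subalgebras agree up
to degree $n$ decrease to the diagonal, and reach it for large $n$. Truncation
then embeds $\mathcal H$ in a product of Grassmannians.

{\em The points of $\mathcal H$ are reductive monoids.} A point of
$\mathcal H(R)$ gives a $(G\times G)$-stable subalgebra $A\subset R[G]$ with flat
quotient, hence a flat sub-bialgebra with integral geometric fibres. It is
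finitely generated, because $B\otimes R$ is finite over it. On a geometric
fibre, the degree of this finite extension can be computed from the Hilbert
functions of the two graded algebras over the function field of $H$. So it is
the same as for $M_1$, namely $1$. The equivariant map $G\to\Spec A$ is
therefore birational on each geometric fibre, and identifies $G$ with the unit
group. By Proposition~\ref{prop:rigid}, the locus in $\mathcal H$ where the
datum equals $D$ is open and closed. The disjoint union of these loci, over all
$D$ and $h$, represents our functor.

The seminormal monoids are those for which $h$ is the rank function of
$\overline B$; then $\mathcal H=\Spec\Z_D$. Finally, $\Q[G]$ is a direct sum of
pairwise non-isomorphic absolutely simple $(G\times G)$-modules. If $R$ is a
connected noetherian $\Q$-algebra, a stable submodule of $R[G]$ with flat
quotient is the sum of some of these, tensored with $R$. This gives the last
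assertion.
\end{proof}

If $G$ is a torus, the monoids over a field are given by finitely generated
submonoids of $X$. If $G$ is semisimple, the only monoid is $G$
(\cite[Cor.~2]{Ri}). In all other cases, there is no discrete classification in
positive characteristic.

\begin{teo}\label{teo:families}
Let $k$ be algebraically closed of characteristic $p>0$, and suppose that $G$
is neither a torus nor semisimple. For every $m$ there is a family,
parametrized by $\mathbb P^m_k$, of pairwise non-isomorphic reductive monoids
with unit group $G$. They all have the same seminormalization, which is normal.
Each of them is isomorphic to only finitely many others, even if automorphisms
of $G$ are allowed.
\end{teo}

\begin{proof}
The adjoint group $G_{\rm ad}$ is non-trivial, so by Nagata's theorem it is not
linearly reductive. Hence its trivial module $k$ is not injective. The
injective hull of $k$ has a filtration in which $H^0(\lambda)$ occurs
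$[H^0(\lambda):k]$ times (\cite[II.4.18]{Ja}). So $[H^0(\lambda):k]\ne0$ for
some $\lambda\ne0$. Now $k[G_{\rm ad}]$ has a $(G\times G)$-filtration with
factors $H^0(\lambda)\otimes H^0(-w_0\lambda)$, one for each dominant $\lambda$
(\cite[II.4.20]{Ja}). There is thus a finite-dimensional $(G\times G)$-submodule
$N\subset k[G_{\rm ad}]$, containing the constants, such that $N/k$ has a
trivial composition factor.

The same is true of its Frobenius twists $N_r=\{f^{p^r}:f\in N\}$. In any given
finite-dimensional subspace of $k[G]$, the only $p^r$-th powers are constants
when $r$ is large. So we can choose $r_0<\dots<r_m$ such that the sum of the
$N_{r_i}/k$ is direct. We obtain finite-dimensional submodules
$N'\subset N''\subset k[G_{\rm ad}]$ such that $N''/N'$ is a trivial module of
dimension $m+1$.

Since $G$ is not semisimple, it has a non-trivial character $\delta$. Choose a
strictly convex cone $C$ with $\delta$ in its interior, and grade $B=B_C(k)$ by
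$\lambda_{F_0}$, so that $B_0=k$. For large $n$ we have $\delta^nN''\subset B_d$,
where $d=n\la\delta,\lambda_{F_0}\ra>0$. For a line $\ell\subset N''/N'$, with
preimage $N(\ell)\subset N''$, put
\[
A_\ell=k\oplus\delta^nN(\ell)\oplus\bigoplus_{j>d}B_j .
\]
These are pairwise distinct $(G\times G)$-stable subalgebras of finite
codimension in $B$, and they form a flat family over $\mathbb P^m_k$. The
morphism $\Spec B\to\Spec A_\ell$ is finite and bijective, and is an isomorphism
away from the zero. So $\Spec A_\ell$ is a reductive monoid with unit group $G$
and seminormalization $\Spec B$.

Inner automorphisms of $G$ preserve each $A_\ell$. Modulo these, only finitely
many automorphisms preserve $C$, because such an automorphism permutes the
primitive generators of its edges. This proves the last assertion.
\end{proof}

\end{document}
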